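# The capacity of non-malleable codes by symmetrization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheraghchi and Guruswami proved that a sparse random code of relative distance $\delta$ and rate close to $1-h(\delta)-\alpha$ is strongly non-malleable against any given family of $2^{2^{\alpha n}}$ tampering functions. We give a self-contained proof of about one page, for the same random code. It exchanges the codewords of two messages at random and applies the tail bound for a sum of random signs. The proof also gives a stronger security notion and lowers the error term in the redundancy from $9\log(1/\varepsilon)$ to $4\log(1/\varepsilon)$. We add a short counting proof of a stronger form of their converse.

## 1. Introduction

### Definitions

Throughout, $N=2^n$ and $K=2^k$, $\log$ is to base 2, and $h$ is the binary entropy function. Closeness of distributions is measured in statistical distance.

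A *coding scheme* consists of a randomized map $\mathsf{Enc}:\{0,1\}^k\to\{0,1\}^n$ and a deterministic map $\mathsf{Dec}:\{0,1\}^n\to\{0,1\}^k\cup\{\bot\}$ such that $\mathsf{Dec}(\mathsf{Enc}(s))=s$ always. Its rate is $k/n$. It has *relative distance $\delta$* if changing at least one and at most $\delta n$ bits of an encoding always makes the decoder output $\bot$.

For a tampering function $f:\{0,1\}^n\to\{0,1\}^n$, define the outcome of tampering with a word $w$ as

$$
g(w)=\begin{cases}
\mathsf{same}&\text{if } f(w)=w,\\
f(w)&\text{if } f(w)\ne w\text{ and }\mathsf{Dec}(f(w))\neq\bot,\\
\bot&\text{otherwise.}
\end{cases}
$$

A scheme has one of the following properties, with error $\varepsilon$ against a family $\mathcal F$, if the stated condition holds for every $f\in\mathcal F$.

* **Super non-malleability** [FMVW]. For all messages $s,s'$, the distributions of $g(\mathsf{Enc}(s))$ and $g(\mathsf{Enc}(s'))$ are $\varepsilon$-close.
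* **Strong non-malleability** [DPW]. The same holds after $\mathsf{Dec}$ is applied to the outcomes, leaving $\mathsf{same}$ and $\bot$ unchanged.
* **Non-malleability** [DPW]. There is a distribution $\mathcal D_f$ on $\{0,1\}^k\cup\{\bot,\mathsf{same}\}$ such that, for every $s$, the distribution of $\mathsf{Dec}(f(\mathsf{Enc}(s)))$ is $\varepsilon$-close to $\mathcal D_f$ with $\mathsf{same}$ read as $s$.

Each property implies the next, since applying a function cannot increase statistical distance. For the second implication, let $\mathcal D_f$ be the distribution of the decoded outcome for any one fixed message.

### The random code

We use Construction 1 of [CG] without change. Fix an integer $t\ge1$ and $0\le\delta<1/2$, and put $M=tK$.

> Choose codewords $X_1,\dots,X_M\in\{0,1\}^n$ in order, each uniformly among the words at Hamming distance more than $\delta n$ from all earlier ones. Assign a block of $t$ consecutive codewords to each message. The encoder outputs a uniformly random codeword from the block of its message. The decoder maps each codeword to its message and every other word to $\bot$.

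Let $V$ be the size of a Hamming ball of radius $\delta n$. We use the standard bound $V\le 2^{h(\delta)n}$.

### Previous work

Dziembowski, Pietrzak and Wichs [DPW] introduced non-malleable codes. Their martingale argument gives rate about $(1-\alpha)/3$ against any family of size at most $2^{2^{\alpha n}}$. The main theorem of Cheraghchi and Guruswami raises this to the optimal $1-\alpha$.

**Theorem CG** ([CG, Theorem 3.1]). *For every family $\mathcal F$ and all $\varepsilon,\eta\in(0,1)$, with probability at least $1-\eta$ the random code has relative distance $\delta$ and is strongly non-malleable against $\mathcal F$ with error $\varepsilon$, provided $t\ge t_0$ and $k\le k_0$, for some*

$$
t_0=O\!\left(\varepsilon^{-6}\log\frac{|\mathcal F|N}{\eta}\right),\qquad
k_0\ge n(1-h(\delta))-\log t-3\log(1/\varepsilon)-O(1).
$$

*In particular, if $|\mathcal F|\le2^{2^{\alpha n}}$, the rate can be made arbitrarily close to $1-h(\delta)-\alpha$ with $\varepsilon=2^{-\Omega(n)}$.*

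Their proof separates the heavy values of $f$ from the light ones, reveals the code through an adaptive process, and tracks the drift of a conditional distribution. It uses seven claims and three martingale concentration arguments.

Faust, Mukherjee, Venturi and Wichs [FMVW] built efficient super non-malleable codes by combining bounded-malleable codes with leakage-resilient codes. Jafargholi and Wichs [JW] gave a modular existence proof that combines tamper-detection codes with leakage-resilient codes. This is the simplest alternative route I know. Both approaches need two auxiliary kinds of code, a probabilistic existence theorem for each, and a composition theorem. Both concern codes other than the one in Theorem CG.

### What is new

The main contribution is a short, direct proof of the following strengthening of Theorem CG.

**Theorem 1.** *Let $\mathcal F$ be any nonempty family of tampering functions and let $\varepsilon,\eta\in(0,1)$. Suppose that*

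$$
t\ \ge\ \frac{4}{\varepsilon^{2}}\ln\frac{2|\mathcal F|K^2}{\eta}
\qquad\text{and}\qquad
\rho:=\frac{MV}{N}\ \le\ \frac{\varepsilon^2}{512}.
$$

*Then the random code is well defined and has relative distance $\delta$. With probability at least $1-\eta$ it is super non-malleable, and hence strongly non-malleable, against $\mathcal F$ with error $\varepsilon$.*

The proof needs no distinction between heavy and light values, no revealing process, no martingale and no auxiliary code. Its only concentration bound is the simplest case of Hoeffding's inequality [H]. For fixed $c_1,\dots,c_t\in[-1,1]$ and uniform $\sigma\in\{\pm1\}^t$, Markov's inequality applied to $\exp(\varepsilon\sum_i\sigma_ic_i)$ gives

$$
\Pr_\sigma\Big[\sum_i\sigma_ic_i>\varepsilon t\Big]\le e^{-\varepsilon^2t}(\cosh\varepsilon)^t\le e^{-\varepsilon^2t/2}.\tag{1}
$$

The key observation is that exchanging codewords between two messages does not change the function $g$, because $g$ depends only on $f$ and the *set* of codewords. We can therefore fix that set and still have $t$ independent coin flips to work with.

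Random exchange between two samples is the symmetrization method of Vapnik and Chervonenkis [VC]. The principle that tampering with a sparse code reaches few valid codewords underlies the heavy values of [CG] and the bounded malleability of [FMVW]. Passing to a subgraph of the graph of $f$ to remove dependencies is also a familiar device in this area (see, for example, [JW]).

Section 2 proves Theorem 1, Section 3 reads off Theorem CG, and Section 4 proves the converse. The Monte Carlo construction and the result on random families in [CG] are separate theorems and are not treated here.

## 2. Proof of Theorem 1

Let $\Omega$ be the set of sequences $x=(x_1,\dots,x_M)$ of words at pairwise distance more than $\delta n$. Let $N_j(x)$ be the number of words at distance more than $\delta n$ from each of $x_1,\dots,x_{j-1}$.

At every step, at least $N-MV\ge N/2$ words are available. So the construction never gets stuck, and it has relative distance $\delta$. The law of $X=(X_1,\dots,X_M)$ is

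$$
P(x)=\prod_{j=1}^M\frac1{N_j(x)}\qquad(x\in\Omega).
$$

Fix $f\in\mathcal F$ and two distinct messages $s,s'$. Let $I\subseteq[M]$ be the $2t$ positions in their blocks. For $x\in\Omega$, write $u_1,\dots,u_t$ for the codewords of $s$ and $v_1,\dots,v_t$ for those of $s'$. Let $g$ be the outcome function for the code $x$, and let

$$
Y(x)=\{g(x_i):i\in I\}\setminus\{\mathsf{same},\bot\}
$$

be the set of codewords reached by tampering with these two blocks.

Call $x$ *bad* if $g(\mathsf{Enc}(s))$ and $g(\mathsf{Enc}(s'))$ are not $\varepsilon$-close. Equivalently, some set $T\subseteq Y(x)\cup\{\mathsf{same},\bot\}$ satisfies

$$
\sum_{i=1}^t\big(\mathbf 1_T(g(u_i))-\mathbf 1_T(g(v_i))\big)>\varepsilon t.\tag{2}
$$

For $\sigma\in\{\pm1\}^t$, let $x^\sigma$ be obtained from $x$ by exchanging $u_i$ and $v_i$ whenever $\sigma_i=-1$. For each $\sigma$, the map $x\mapsto x^\sigma$ is a bijection of $\Omega$.

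**Step 1: a random exchange is rarely bad.** Passing from $x$ to $x^\sigma$ changes neither $g$ nor $Y$, and it multiplies the $i$th term of (2) by $\sigma_i$. By (1) and a union bound over $T$, every $x\in\Omega$ satisfies

$$
\Pr_\sigma[x^\sigma\text{ is bad}]\le 2^{|Y(x)|+2}\,e^{-\varepsilon^2t/2}.\tag{3}
$$

**Step 2: an exchange has a limited effect on $P$.** A word counted by $N_j(x)$ but not by $N_j(x^\sigma)$ lies within distance $\delta n$ of one of the $2t$ words $u_i,v_i$. Hence $N_j(x)\le N_j(x^\sigma)+2tV$. Since $N_j(x^\sigma)\ge N/2$,

$$
\frac{P(x^\sigma)}{P(x)}=\prod_{j=1}^M\frac{N_j(x)}{N_j(x^\sigma)}
\le\Big(1+\frac{4tV}{N}\Big)^{M}\le e^{4\rho t}.\tag{4}
$$

(When $\delta=0$, the law $P$ is uniform and this step is unnecessary.)

**Step 3: few codewords are reached.** We show that

$$
\mathbb E\,2^{|Y(X)|}\le e^{64\rho t}.\tag{5}
$$

An *arc* is a pair $(i,j)\in I\times[M]$ with $i\ne j$; its tail is $i$ and its head is $j$. It is *present* in $x$ if $f(x_i)=x_j$. A *matching* is a set of arcs, possibly empty, no two of which share an endpoint. A matching is present if all its arcs are.

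For each $x_j\in Y(x)$, select one present arc with head $j$. The selected arcs have distinct heads. They also have distinct tails, because $f$ is a function. So each meets at most two others, and a greedy choice gives a present matching of size at least $|Y(x)|/3$. Therefore

$$
2^{|Y(x)|}\le\sum_{\text{matchings }A\text{ present in }x}8^{|A|}.
$$

There are at most $\binom{2t}{m}M^m$ matchings of size $m$. Fix one. Exactly $N^m$ assignments of words to its $2m$ endpoints satisfy its equations $f(x_i)=x_j$, since the words at the tails determine those at the heads. Each assignment has probability at most $(2/N)^{2m}$, because whatever the earlier codewords are, each $X_j$ takes a prescribed value with probability at most $2/N$. So the matching is present with probability at most $(4/N)^m$, and

$$
\mathbb E\,2^{|Y(X)|}\le\sum_{m=0}^{2t}\binom{2t}{m}\Big(\frac{32M}{N}\Big)^m
=\Big(1+\frac{32M}{N}\Big)^{2t}\le e^{64\rho t}.
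$$

**Conclusion.** Substitute $x^\sigma$ for $x$, average over $\sigma$, and apply (4), (3) and (5) in turn:

$$
\begin{aligned}
\Pr[X\text{ is bad}]
&=\mathbb E_\sigma\sum_{x\in\Omega}P(x^\sigma)\,\mathbf 1[x^\sigma\text{ is bad}]\\
&\le e^{4\rho t}\sum_{x\in\Omega}P(x)\Pr_\sigma[x^\sigma\text{ is bad}]\\
&\le 4e^{4\rho t-\varepsilon^2t/2}\;\mathbb E\,2^{|Y(X)|}\\
&\le 4e^{68\rho t-\varepsilon^2t/2}\ \le\ 4e^{-\varepsilon^2t/4}.
\end{aligned}
$$

There are at most $|\mathcal F|K^2/2$ choices of $f$ and $\{s,s'\}$. The code therefore fails to be super non-malleable with probability at most $2|\mathcal F|K^2e^{-\varepsilon^2t/4}\le\eta$. ∎

## 3. Recovering Theorem CG

Since $K\le N$ and $V\le2^{h(\delta)n}$, the hypotheses of Theorem 1 hold whenever $t\ge t_0$ and $k\le k_0$, where

$$
t_0=\Big\lceil \frac4{\varepsilon^2}\ln\frac{2|\mathcal F|N^2}{\eta}\Big\rceil,
\qquad
k_0=\big\lfloor n(1-h(\delta))-\log t-2\log(1/\varepsilon)-9\big\rfloor .
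$$

This is Theorem CG with $\varepsilon^{-2}$ in place of $\varepsilon^{-6}$, and $2\log(1/\varepsilon)$ in place of $3\log(1/\varepsilon)$. Taking $t=t_0$ and $k=k_0$ gives

$$
k\ \ge\ n(1-h(\delta))-\log\!\big(n+\log(|\mathcal F|/\eta)\big)-4\log(1/\varepsilon)-O(1).\tag{6}
$$

The corresponding bound in [CG] is

$$
k\ \ge\ n(1-h(\delta))-\log\log(|\mathcal F|/\eta)-\log n-9\log(1/\varepsilon)-O(1),
$$

where, as usual with a double logarithm, we take $|\mathcal F|/\eta\ge2$. It follows from (6), since $n+L\le 2nL$ for $n,L\ge1$.

Finally, suppose $|\mathcal F|\le2^{2^{\alpha n}}$. Take $\eta=2^{-n}$ and $\varepsilon=2^{-\gamma n}$ for a small constant $\gamma>0$. Then (6) gives rate at least $1-h(\delta)-\alpha-4\gamma-o(1)$. This proves every assertion of Theorem CG.

## 4. A short proof of the converse

This section is independent of the preceding proof. Call the first $a$ bits of a word its *prefix*. Let $\mathcal F_a$ be the family of functions that apply an arbitrary map $\{0,1\}^a\to\{0,1\}^a$ to the prefix and leave the other bits unchanged.

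For $a=\alpha n$, [CG, Theorem 5.3] shows that rate $1-\alpha+\gamma$ against $\mathcal F_a$ forces error at least $\gamma/(16\alpha)$ whenever $\gamma_0\le\gamma\le\alpha$, for some $\gamma_0=O((\log n)/n)$. We keep their idea of overwriting the prefix with an unused value, and replace their entropy estimates by counting.

**Theorem 2.** *Let $k=n-a+d$ with $d\ge2$. If a coding scheme is non-malleable against $\mathcal F_a$ with error $\varepsilon$, then $\varepsilon\ge\frac12-2^{-d}$.*

This implies their bound with $\gamma_0=2/n$, since $\frac12-2^{-d}\ge\frac14>\gamma/(16\alpha)$.

*Proof.* Let $U_s$ be the set of prefixes of words that decode to $s$. Each prefix belongs to at most $2^{n-a}$ of these sets. Their average size is therefore at most $2^{n-k}\le2^{a-2}$, so the set $G=\{s:|U_s|<2^{a-1}\}$ has at least $K/2$ elements.

Fix $s\in G$ and let $Z$ be the prefix of $\mathsf{Enc}(s)$. Since $\sum_{s'\in G}\Pr[Z\in U_{s'}]\le2^{n-a}$, some $s'\in G$ satisfies

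$$
\Pr[Z\in U_{s'}]\le\frac{2^{n-a}}{K/2}=2^{1-d}.
$$

As $s,s'\in G$, there is a prefix $z\notin U_s\cup U_{s'}$. Let $f\in\mathcal F_a$ keep every prefix in $U_{s'}$ and replace every other prefix by $z$.

A tampered encoding of $s'$ always decodes to $s'$. A tampered encoding of $s$ can decode into $\{s,s'\}$ only if $Z\in U_{s'}$. Non-malleability for these two messages gives

$$
1-\varepsilon\ \le\ \mathcal D_f(\{\mathsf{same},s'\})\ \le\ \mathcal D_f(\{\mathsf{same},s,s'\})\ \le\ 2^{1-d}+\varepsilon .
$$

Rearranging proves the theorem. ∎

Since $\log\log|\mathcal F_a|=a+\log a$, Theorems 1 and 2 together show that $1-\alpha$ is the best asymptotic rate that can be guaranteed against every family of size at most $2^{2^{\alpha n}}$.

They also give the capacity of the split-state model, in which $n$ is even and the two halves of a word are tampered with separately. That family has size $2^{n2^{n/2}}$ and contains $\mathcal F_{n/2}$. For $\varepsilon<1/4$, the largest possible message length $k$ therefore satisfies

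$$
\frac n2-\log n-4\log(1/\varepsilon)-O(1)\ \le\ k\ \le\ \frac n2+1 .
$$
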